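\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{definition}

\title{On the Approximate Symmetries of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial and Mosheiff proved that for $\omega(\frac1n)\le p\le n^{-\frac12-\epsilon}$ the $2$-core of a $G(n,p)$ graph is whp rigid. We determine how close a permutation of the $2$-core can come to being an automorphism. For $\frac{1+\epsilon}n\le p\le n^{-\frac12-\epsilon}$, whp under every permutation the moved vertices keep on average at most $2+(4+o(1))\frac{\log(d-1)}{\log(1/(np^2))}$ of their $d$ edges, and the constant $4$ is best possible. An upper bound of the same form holds throughout the supercritical phase. We also show that $n^{-\frac12-\frac1k}$ is the threshold up to which all subgraphs of minimum degree $k\ge3$ are rigid. Finally, we prove that for $\omega(n^{-2})\le p\le\frac12$ the reconstruction number of $G(n,p)$ is whp three, which answers a question of Linial and Mosheiff.
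\end{abstract}

\section{Introduction}

The symmetries of a random graph are confined to its sparsest parts. Call a graph {\em rigid} if the identity is its only automorphism. By a theorem of Wright~\cite{Wri}, a $G(n,p)$ graph is whp rigid when $\frac{\log n+\omega(1)}n\le p\le\frac12$. At lower densities one considers the $2$-core $R$. Linial and Mosheiff~\cite{LM} proved that $R$ is whp rigid for $\omega(\frac1n)\le p\le n^{-\frac12-\epsilon}$; see also the earlier work of \L uczak~\cite{Luc88}. Verbitsky and Zhukovskii~\cite{VZ} then described $\mathrm{aut}(R)$ for $p=O(\frac1n)$, and closely related results were obtained by Anastos, Kwan and Moore~\cite{AKM}. In particular, once $p\ge\frac1n+\omega(n^{-4/3})$, whp every automorphism of $R$ fixes every {\em junction}, that is, every vertex of degree at least $3$ in $R$.

These theorems say that a permutation which moves a junction must destroy an edge. We ask how many edges it must destroy. Let $d(v)$ be the degree of $v$ in $R$. For a permutation $\pi$ of $V(R)$, let $S_\pi$ be the set of moved vertices, and let $\kappa_\pi(v)$ be the number of edges at $v$ that $\pi$ maps to edges. Two preserved edges per moved vertex come for free, since $\pi$ can rotate a cycle. We measure what can be gained beyond this by
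\[
\Lambda(R)=\max_\pi\ \frac{\sum_{v\in S_\pi}(\kappa_\pi(v)-2)}{\sum_{v\in S_\pi}\log(d(v)-1)},
\]
where the maximum is over all permutations that move a junction. As $d-2\ge\log(d-1)$, an automorphism that moves a junction would give $\Lambda(R)\ge1$. Our main result finds $\Lambda(R)$ asymptotically.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Let $R$ be the $2$-core of a $G(n,p)$ graph.
\begin{enumerate}
\item[(i)] If $\frac{1+\epsilon}n\le p\le n^{-\frac12-\epsilon}$ for a fixed $\epsilon>0$, then whp
\[
\Lambda(R)=\frac{4+o(1)}{\log\frac1{np^2}}.
\]
\item[(ii)] If $p=\frac{1+\delta}n$ with $\delta\to0$ and $\delta^3n\to\infty$, then whp $\Lambda(R)\le\frac{4+o(1)}{\log(\delta^3n)}$.
\end{enumerate}
\end{restatable}

The condition $\delta^3n\to\infty$ is necessary for $\Lambda(R)=o(1)$. In the critical window, with probability bounded away from zero, $R$ has an automorphism that swaps two junctions~\cite{VZ}.

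Theorem~\ref{thm:main} contains the theorem of Linial and Mosheiff (see Lemma~\ref{lem:three}). It also shows that rigidity survives very extensive changes to the graph.

\begin{corollary}\label{cor:resilience}
Let $\frac1n+\omega(n^{-4/3})\le p\le n^{-\frac56-\epsilon}$. Whp the following holds for every graph $R'$ obtained from $R$ by adding and deleting edges, with at most $\max(d(v)-3,0)$ changes at each vertex $v$. Every automorphism of $R'$ fixes all junctions of $R$, and if $p=\omega(\frac1n)$, then $R'$ is rigid.
\end{corollary}

One cannot replace $3$ by $2$: when $p\ge\frac{2\log n}n$, the graph $R'$ could then be a Hamilton cycle.

Quantitative forms of asymmetry have been studied before, mostly for denser graphs. For $np=\omega(\log n)$ the leading term in the number of destroyed edges is known from the work of Kim, Sudakov and Vu~\cite{KSV} and of Feige~\cite{Fei}. For large constant $np$, O'Donnell, Wright, Wu and Zhou~\cite{OWWZ} gave a linear lower bound for permutations that move a fixed fraction of all vertices. Feige points out that long paths of degree-$2$ vertices, which can be reversed cheaply, obstruct a bound proportional to $|S_\pi|$ in the $2$-core. Such vertices have weight zero in the denominator of $\Lambda$. The result closest to the formula in Theorem~\ref{thm:main} is due to Ding, Du and Gong~\cite{DDG}, who found the largest overlap of two {\em independent} $G(n,n^{-\alpha})$ graphs for $\frac12<\alpha<1$. We use it for the lower bound on $\Lambda$ when $np$ is a power of $n$.

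{\bf Outline of the proof:} The main case is $np=n^{o(1)}$. We suppress the vertices of degree $2$ and regard $R$ as a random matching of half-edges. The edges preserved by $\pi$ form long paths between branch vertices. A non-backtracking random walk follows a given path with probability $\prod 1/(d(v)-1)$, which explains the denominator of $\Lambda$. The difficulty is that these paths overlap their images, and that $\pi$ need not send junctions to junctions. We show that one can erase an edge for almost every path and still recover the erased edges from the action of $\pi$ on the branch vertices. A random matching is unlikely to be so predictable. The paths for which this fails lie in a $\pi$-invariant subgraph, and we treat that subgraph by a second argument of the same kind. For the lower bound we construct an involution that swaps many pairs of random-walk paths.

When $np$ is a power of $n$, the upper bound comes from a count of edge orbits. The same count locates the threshold for a hereditary form of rigidity.

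\begin{theorem}\label{thm:hereditary}
Fix an integer $k\ge3$, and let $G$ be a $G(n,p)$ graph. If $p=o(n^{-\frac12-\frac1k})$, then whp all subgraphs of $G$ of minimum degree at least $k$ are rigid and pairwise non-isomorphic. If $p=\omega(n^{-\frac12-\frac1k})$, then whp one of them is not rigid.
\end{theorem}

For $p=n^{-\alpha}$ with $\alpha>\frac12$, the first condition reads $k>\frac2{2\alpha-1}$. The analysis of $k$-core alignments, introduced by Cullina, Kiyavash, Mittal and Poor~\cite{CKMP}, gives such a conclusion for $k>\frac{12}{2\alpha-1}$; see R\'acz and Sridhar~\cite{RS}.

Our last result concerns graph reconstruction. The {\em cards} of $G$ are the $n$ unlabeled graphs $G-v$. A multiset of cards {\em determines} $G$ if every graph whose cards include this multiset is isomorphic to $G$. The least size of such a multiset is the {\em reconstruction number} of $G$. Bollob\'as~\cite{Bol} proved that it is whp three for $\frac{(5/2+\epsilon)\log n}n\le p\le\frac12$. Linial and Mosheiff~\cite{LM} showed that for every $p$ the full collection of cards whp determines $G$, and asked whether three cards suffice below the range of Bollob\'as. They do.

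\begin{theorem}\label{thm:cards}
For $\omega(n^{-2})\le p\le\frac12$, a $G(n,p)$ graph $G$ whp has reconstruction number three. Moreover, for $\omega(n^{-2})\le p\le\frac{3\log n}n$, whp $G$ is determined by every three of its cards if and only if it has at most one isolated vertex.
\end{theorem}

\section{Technical Preliminaries}

\paragraph{Graph theory:} The {\em weight} of $U\subseteq V(R)$ is $w(U)=\sum_{v\in U}\log(d(v)-1)$. A {\em partial symmetry} of a graph $\Gamma$ is a pair $(F,\pi)$, where $F$ is a subgraph of $\Gamma$ and $\pi:V(F)\to V(\Gamma)$ is an injection that maps the edges of $F$ to edges of $\Gamma$. We always write
\[
S=\{v\in V(F):\pi(v)\ne v\},\qquad U=S\cup\pi(S),\qquad H=F\cup\pi(F).
\]

\paragraph{Asymptotics:} We write {\em whp} for ``with probability $1-o(1)$''. Logarithms are natural. We often use the inequality $1/r!\le e^xx^{-r}$, valid for all $x>0$.

\paragraph{Probability:} We need the following facts about $G(n,p)$ and its $2$-core $R$.
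\begin{enumerate}
\item[(F1)] Given its vertex set and degrees, $R$ is a uniformly random simple graph with these degrees. Indeed, replacing $R$ by another such graph gives an equally likely outcome whose $2$-core is the new graph.
\item[(F2)] If $np\ge1+\epsilon$, then whp $R$ has $\Omega(n)$ junctions. For fixed $np$ see~\cite{DLP}. The general case follows since adding edges destroys no junction.
\item[(F3)] If $np=1+\delta$ with $\delta\to0$ and $\delta^3n\to\infty$, then whp $R$ has $\Theta(\delta^3n)$ junctions. If also $\delta=o(n^{-1/4})$, then whp they all have degree $3$~\cite{Luc91,DKLP}.
\item[(F4)] Whp the maximum degree is $O(np+\log n)$.
\end{enumerate}

In the rest of this section $R$ is a uniformly random simple graph with prescribed degrees, all between $2$ and $\Delta$, where $\Delta\ge3$. Number the half-edges at each vertex at random and call them {\em ports}. Let $J$ be a set of vertices that contains all junctions, and let $M=\sum_{v\in J}d(v)$. If we leave $J$ through a port and continue until we are back in $J$, we arrive through another port. This defines a perfect matching $K$ of the $M$ ports at $J$, which we also view as a multigraph on $J$. A switching argument in the style of McKay~\cite{McK} shows that $K$ is close to uniform.

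\begin{lemma}\label{lem:switch}
Let $Q$ be a set of $t$ pairs of ports with $\Pr(Q\subseteq K)>0$. For every pair $e\notin Q$,
\begin{equation}\label{eq:switch}
\Pr(e\in K\mid Q\subseteq K)\le\frac1{\max(1,M-2t-4\Delta^2)}.
\end{equation}
If $\Delta=M^{o(1)}$, then $\Pr(Q\subseteq K)$ is at most $e^{o(t)}$ times the probability that a uniformly random perfect matching contains $Q$, uniformly in $Q$ as $M\to\infty$.
\end{lemma}
\begin{proof}
Let $e=fg$, and consider an outcome with $Q\cup\{e\}\subseteq K$. At most $2\Delta$ vertices are within $K$-distance $1$ of an end of $e$. So there are at least $M-2t-4\Delta^2$ ports $g'$ whose pair $f'g'\in K$ is not in $Q$ and avoids these vertices. Reattach to $g'$ the edge of $R$ that ended in $g$, and vice versa. This replaces $fg,f'g'$ by $fg',f'g$. Each new pair joins distinct vertices that were not adjacent in $K$. The two new pairs are parallel only if both old ones were loops, and then both represent paths of length at least $3$. Hence the new graph is simple. It retains $Q$, and it determines both $g'$ and the original outcome. This proves~\eqref{eq:switch}.

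It follows that the ratio of the two probabilities in the second claim is at most
\[
\prod_{i=0}^{t-1}\frac{M-2i-1}{\max(1,M-2i-4\Delta^2)}.
\]
If $t\le M/4$, each factor is $1+O(\Delta^2/M)$. Otherwise, as all factors are at least $1$, we may extend the product to all $i<M/2$. It is then at most $M^{2\Delta^2}=e^{o(M)}$.
\end{proof}

Unless stated otherwise, $J$ is the set of junctions, and $K$ is then called the {\em kernel}. All walks are non-backtracking, and a walk in $K$ is identified with its reverse. The {\em weight} of a walk is the sum of $\log(d(v)-1)$ over its inner vertices, with multiplicity. A non-backtracking random walk that starts through the correct port follows a given walk of weight $A$ with probability $e^{-A}$. This way of counting walks in irregular graphs is taken from Alon, Hoory and Linial~\cite{AHL}.

\begin{definition}
Let $1\le x\le M$ be an integer. A {\em diagram} of order $x$ is a triple $(D,\mathcal W,X)$ of sets of size at most $40x$, where:
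\begin{itemize}
\item $D$ is a set of junctions, called {\em marked}.
\item $\mathcal W$ is a set of walks, called {\em strands}, each given as a sequence of pairs of ports. Their ends are marked and their inner junctions are not. Their total weight, the {\em weight} of the diagram, is at most $x\log M$.
\item $X$ is a perfect matching of a set $Y$ of ports at $D$ that no strand uses.
\end{itemize}
The pairs in $X$ and in the strands must together form a matching $Q$. The diagram {\em occurs} if $Q\subseteq K$. Its {\em excess} is $|Q|$ minus the number of junctions that are marked or lie on a strand. Its {\em frame} is $(D,\mathcal W,Y)$.
\end{definition}

The next lemma says that a diagram which occurs must be heavy if it has large excess, or if $X$ can be predicted from the frame.

\begin{lemma}\label{lem:diagram}
Let $M\to\infty$ and $\Delta=M^{o(1)}$. For integers $1\le x\le M$ and $0\le h\le x$, let $\mathcal F_{x,h}$ be a fixed family of diagrams of order $x$, at most $\Delta^{O(x)}x^h$ of which share any one frame. Then whp, for all $x$ and $h$, every diagram in $\mathcal F_{x,h}$ that occurs satisfies
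\begin{equation}\label{eq:diagram}
y\log\frac Mx+(|X|-h)\log x\le A+o(x\log M).
\end{equation}
Here $A$ is its weight, $y$ is any integer in $[0,x]$ not exceeding its excess, and the error term is uniform.
\end{lemma}
\begin{proof}
Fix integers $x,h,y,j$ and $A\le\lceil x\log M\rceil$. Let $\mathcal A$ be the set of all diagrams of order $x$ with $|X|=j$, weight at most $A$ and excess at least $y$. Every junction has weight at least $\log2$, so $|Y|$ plus the total length of the strands is at most some $T=O(x\log M)$. We first claim that, in a uniformly random perfect matching, the expected number of members of $\mathcal A$ that occur is at most
\begin{equation}\label{eq:all}
e^A(x/M)^yM^{o(x)}.
\end{equation}

Fix $k=|D|$. There are at most $M^k/k!\le e^x(M/x)^k$ choices of $D$. There are then $\Delta^{O(x)}$ choices of $Y$ and of a multiset of initial ports, one for each strand. Given these, perform the following experiment. Expose the partners of the ports in $Y$. From each initial port run a non-backtracking random walk until it reaches $D$, exposing the matching along the way. Abort if more than $T$ steps are needed in all.

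Given the matching, each member of $\mathcal A$ that occurs and agrees with our choices is the outcome with probability at least $e^{-A}$. So the expected number of these members is at most $e^A$ times the probability that the outcome has excess at least $y$. Call a newly exposed pair a {\em collision} if it leads to a marked or previously visited junction. The excess is the number of collisions minus $k$. If $T\le M/4$, each step is a collision with conditional probability at most $\rho=4\Delta(k+T)/M$. The probability of at least $y+k$ collisions is then at most
\[
\binom T{y+k}\rho^{y+k}\le e^x\Big(\frac{T\rho}x\Big)^{y+k}\le M^{o(x)}\Big(\frac xM\Big)^{y+k}.
\]
If $T>M/4$, then $x/M=\Omega(1/\log M)$ and the last bound holds trivially. Summing over $k$ gives~\eqref{eq:all}.

The set $\mathcal A$ is closed under replacing $X$ by another perfect matching of $Y$. So each of its frames carries $(2j-1)!!\ge j!\ge x^je^{-x}$ members, which are equally likely in the uniform model. At most $\Delta^{O(x)}x^h$ of them lie in $\mathcal F_{x,h}$. By Lemma~\ref{lem:switch}, passing from the uniform model to $K$ costs a factor $e^{o(T)}=M^{o(x)}$. Therefore some member of $\mathcal A\cap\mathcal F_{x,h}$ occurs with probability at most $e^A(x/M)^yx^{h-j}M^{o(x)}$.

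Fix $\eta>0$. If the left side of~\eqref{eq:diagram} is at least $A+\eta x\log M$, this probability is at most $M^{-\eta x+o(x)}$. For each $x$ there are $O(x^4\log M)$ choices of $h,y,j,A$, so the sum over all parameters is $o(1)$.
\end{proof}

\section{The Main Theorem}

We begin with the upper bound when the degrees are small.

\begin{proposition}\label{prop:kernel}
Let $R$ be a uniformly random simple graph with prescribed degrees between $2$ and $\Delta$, and let $M$ be the sum of the degrees of its junctions. Suppose that $M\to\infty$ and $\Delta=M^{o(1)}$. Then whp every partial symmetry $(F,\pi)$ of $R$ satisfies
\[
\sum_{v\in S}(d_F(v)-2)\le\frac{4+o(1)}{\log M}\,w(U).
\]
\end{proposition}
\begin{proof}
Denote the left side by $x$. Repeatedly delete from $F$ edges with both ends fixed, isolated fixed vertices, moved vertices of degree at most $1$, and components of $F[S]$ all of whose vertices have degree $2$ in $F$. None of these steps decreases $x$ or enlarges $U$, so we assume that none applies. We may also assume that $x\ge1$ and $w(U)\le\frac14x\log M$.

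Let $B$ be the set of moved vertices of degree at least $3$ in $F$, and let $b=|B|\le x$. Let $c$ be the number of cycles of $\pi$ that are contained in $B$. The edges of $F$ split into {\em threads}. These are paths, possibly closed, whose inner vertices are in $S\setminus B$ and whose ends are fixed or in $B$. An {\em inner} thread has both ends in $B$. By our reductions, every other thread has one end in $B$ and one fixed end, and we call it a {\em boundary} thread. If there are $m$ threads, $m_0$ of them boundary threads, then
\begin{equation}\label{eq:count}
2m-m_0=x+2b,\qquad\text{so}\qquad m\le3x.
\end{equation}

The {\em track} of an inner thread $P$ consists of the two walks $P$ and $\pi(P)$. The track of a boundary thread $P$ is the single walk that follows $P$ to its fixed end and returns along $\pi(P)$. It does not backtrack, because the vertex before the fixed end is moved. All these walks start and end in $B\cup\pi(B)$, so they are walks in the kernel. Together they cover $H$ and traverse each edge at most twice, once as an edge of $F$ and once as an edge of $\pi(F)$.

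Call a set of threads {\em invariant} if $\pi$ maps the union of their edge sets onto itself. A {\em block} is a minimal nonempty invariant set. Intersections of invariant sets are invariant, so the blocks are disjoint. Let $\beta$ be their number, $Z$ the subgraph that they form, and $w_Z=w(V(Z)\cap S)$.

We shall associate two diagrams of order $x$ with $(F,\pi)$, each with a parameter $h$. In both cases we apply Lemma~\ref{lem:diagram}, taking for $\mathcal F_{x,h}$ all diagrams that arise in this way from some graph with the prescribed degrees.

\medskip\noindent{\em The first diagram.}
Set aside one thread from each block, and let $j=m-\beta$. No nonempty set of the other $j$ threads is invariant, so the tracks of any such set traverse some edge exactly once. Choosing from last to first, we can therefore order these threads as $P_1,\ldots,P_j$ and find kernel edges $e_1,\ldots,e_j$ with the following property. The track of $P_i$ traverses $e_i$ exactly once, and the tracks of $P_1,\ldots,P_{i-1}$ avoid $e_i$. Call this traversal of $e_i$ its {\em principal} traversal. Each track has at most one principal traversal.

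Let $X=\{e_1,\ldots,e_j\}$. Mark $B\cup\pi(B)$, the fixed junctions of $F$, and the ends of the edges in $X$. Cut all $m$ tracks at the marked junctions. The pieces other than the edges of $X$, each taken once, are the strands. There are at most $11x$ marked junctions. The tracks consist of at most $6x$ walks, which pass at most twice through each vertex of $U$ and $m_0$ times through fixed vertices. So there are at most $31x$ strands. Since $H$ has minimum degree at least $2$, the excess is $\frac12\sum_{v\in V(H)}(d_H(v)-2)\ge x/2$.

An unmarked junction of $H$ lies in $U$, and the strands pass through it at most twice. Since $Z\subseteq F\cap\pi(F)$, every unmarked vertex of $Z$ has degree $2$ both in $Z$ and in $H$. An unmarked junction of $Z$ thus determines the strand through it, and is counted only once. Hence the weight of the diagram is at most $2w(U)-w_Z$.

We claim that at most $\Delta^{O(x)}x^{b-c}$ of these diagrams share a frame. Cutting the tracks creates $O(x)$ loose ends, two for each traversal of a strand or of an edge of $X$. Each port carries at most two of them. Given the frame, specify the following data.
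\begin{enumerate}
\item[(a)] How many times each strand and each port of $Y$ is traversed, and which loose end at each port of $Y$ belongs to the principal traversal.
\item[(b)] For each loose end, either the loose end at the same junction with which its walk continues, or the fact that it is a {\em terminal}, an end of its walk. For each terminal, whether it ends a thread or the image of a thread, and whether that thread is inner.
\item[(c)] The bijection $\pi:B\to\pi(B)$.
\item[(d)] The bijection that $\pi$ induces from the terminals of threads to the terminals of their images.
\end{enumerate}
The data in (b) determine the sets $B$ and $\pi(B)$. Then (c) has at most $2^bb^{b-c}$ possibilities: select a vertex on each of the $c$ cycles and give the images of all other vertices. The remaining data involve $O(x)$ choices among $O(\Delta)$ options each.

It remains to show that the frame and the data determine $X$. Suppose that a second partial symmetry gives the same frame and data, with matching $X'$. Assume inductively that $e_1,\ldots,e_{i-1}\in X'$. By (a), the loose ends are joined across these edges in the same way in both systems of tracks. Let $W$ be the walk in the track of $P_i$ that traverses $e_i=gg'$, and let $\xi,\xi'$ be its terminals.

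These are also the two terminals of a single walk $W'$ in the second system. If $P_i$ is a boundary thread, this is immediate from (b) and (d). If $P_i$ is inner, the other walk of its track uses no edge of $X$ except $e_1,\ldots,e_{i-1}$. It is therefore present in the second system too, and (d) identifies the terminals of its companion as $\xi,\xi'$.

Starting from $\xi$ and from $\xi'$, the walk $W'$ agrees with $W$ until it reaches the principal loose ends at $g$ and $g'$. As $W'$ has at most one principal traversal, $gg'\in X'$. Thus $X'=X$, and the claim follows.

Apply Lemma~\ref{lem:diagram} with $h=b-c$ and $y=\lceil x/2\rceil$. By~\eqref{eq:count} we have $j-h=\frac x2+\frac{m_0}2-\beta+c$. A block that contains a boundary thread contains at least two, since the edge at the fixed end and its image lie on different threads. So $\beta-\frac{m_0}2\le\beta_0$, where $\beta_0$ is the number of blocks that consist of inner threads. We conclude that
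\begin{equation}\label{eq:first}
\frac x2\log M\le2w(U)-w_Z+(\beta_0-c)\log x+o(x\log M).
\end{equation}

\medskip\noindent{\em The second diagram.}
Let $Z_0$ be the union of these $\beta_0$ blocks, and let $B^*$ be the union of the $c$ cycles of $\pi$ in $B$. In an invariant union of inner threads, a vertex of degree other than $2$ lies in $B$ together with its whole orbit, and hence lies in $B^*$. So $Z_0$ splits into $r$ cycles that avoid $B^*$, which we call {\em rings}, and into {\em segments}. A segment is a path, possibly closed, that meets $B^*$ exactly in its ends. Rings and segments are unions of threads, and $\pi$ permutes them. The same observation, applied to a single block, shows that every block is a union of their orbits. Hence $\beta_0$ is at most $r$ plus the number of orbits of segments.

As long as some cycle $\gamma\subseteq B^*$ of $\pi$ meets at most one orbit of segments, discard $\gamma$ together with that orbit, if there is one. We are left with a set $\mathcal O$ of orbits and with $c'$ cycles on $b'$ vertices. Each of these cycles meets at least two orbits in $\mathcal O$, and
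\begin{equation}\label{eq:pruned}
\beta_0-c\le r+|\mathcal O|-c'.
\end{equation}

Call $O\in\mathcal O$ {\em reversing} if a power of $\pi$ maps one of its segments onto itself in the opposite direction. Let $X$ consist of one kernel edge from every ring, from every segment of each reversing orbit, and from all but one segment of each other orbit. Let $j_O$ be the number of edges taken from $O$.

If $O$ is not reversing, it meets at most two cycles $\gamma$, and $|O|$ is a multiple of the length of each. If $O$ is reversing, it meets one cycle $\gamma$, and $2|O|$ is a multiple of $|\gamma|$. Since $|\gamma|\ge2$, in both cases
\[
j_O-1\ge\frac12\sum_{\gamma\text{ meets }O}(|\gamma|-2).
\]
Summing over $\mathcal O$ gives $|X|-r-|\mathcal O|\ge b'-2c'$. With $h=b'-c'$ and~\eqref{eq:pruned}, this yields $|X|-h\ge\beta_0-c$.

Mark the $b'$ vertices and the ends of the edges in $X$. Cut the rings and the remaining segments at the marked junctions, and take the pieces outside $X$ as strands. This is a diagram of order $x$ and weight at most $w_Z$. Its excess is nonnegative, since all its vertices have degree at least $2$.

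Given its frame, specify the $b'$ vertices and the action of $\pi$ on them and on the end ports of the segments. There are $\Delta^{O(x)}x^h$ possibilities. This tells us which two ports are the ends of each segment. In a non-reversing orbit they are found by applying powers of $\pi$ to the ends of the intact segment. Every other end port belongs to a reversing orbit, and its mate is opposite to it in its $\pi$-orbit of ports. No segment or ring misses more than one edge, so $X$ is determined. Lemma~\ref{lem:diagram} with $y=0$ now gives
\[
(\beta_0-c)\log x\le w_Z+o(x\log M).
\]
Together with~\eqref{eq:first}, this shows that $(\frac12-o(1))x\log M\le2w(U)$.
\end{proof}

When the degrees are large we can afford a constant factor for every edge, and we count in $G(n,p)$ directly. The idea of bounding the average degree of the moved vertices appears in~\cite{CKMP}. The sharp exponent comes from choosing a densest counterexample.

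\begin{proposition}\label{prop:orbits}
Fix a real $k\ge2$ and let $p=o(n^{-\frac12-\frac1k})$. Then whp every partial symmetry of a $G(n,p)$ graph with $S\ne\emptyset$ satisfies $\sum_{v\in S}d_F(v)<k|S|$.
\end{proposition}
\begin{proof}
Write $s=|S|$ and $\sigma=\sum_{v\in S}d_F(v)$. If the claim fails, choose a partial symmetry that maximizes $\sigma/s$, with no isolated fixed vertex and no edge between fixed vertices. Put $\tau=2s/\sigma\le2/k\le1$. Then $np^2\le\theta n^{-\tau}$, where $\theta=n^{1+2/k}p^2=o(1)$.

The map $\pi$ splits $U$ into $c$ cycles and $a$ paths, so $|U|=s+a$. An edge of $H$ is {\em inner} if both its ends are in $U$. The other edges have one fixed end and are called {\em boundary} edges. Let $h_1$ and $h_0$ be the numbers of edges of the two kinds.

The edges of $H$ fall into orbits. An orbit is either cyclic or {\em open}, that is, of the form $e,\pi(e),\ldots,\pi^l(e)$ with $l\ge1$, $e\notin\pi(F)$ and $\pi^l(e)\notin F$. A cyclic inner orbit is {\em antipodal} if it consists of the opposite pairs of an even cycle of $\pi$. The length of any other cyclic inner orbit is a multiple of the lengths of the cycles that it meets. Suppose that there are $\mu_1$ inner orbits that are not antipodal and $\mu_0$ boundary orbits, and that $o_1$ and $o_0$ of them, respectively, are open. Each has at least two edges, and each open orbit has exactly one edge outside $F$. Hence
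\begin{equation}\label{eq:basic}
\mu_1\le h_1/2,\qquad\mu_0\le h_0/2,\qquad2h_1+h_0=\sigma+2o_1+o_0.
\end{equation}

The maximality of $\sigma/s$ gives two more inequalities:
\begin{equation}\label{eq:maximal}
a\le\tau(o_1+o_0/2),\qquad\tau(\mu_1-o_1)\le c.
\end{equation}
For the first, delete from $F$ the $a$ vertices of $S\setminus\pi(S)$. Each deleted edge begins an open orbit, so $\sigma$ drops by at most $2o_1+o_0$. By maximality it drops by at least $2a/\tau$.

For the second, let $c_l$ count the cycles of length $l$. Let $m_l$ count the cyclic inner orbits that are not antipodal and for which the longest cycle that they meet has length $l$. Restricting $F$ to the cycles of length at most $i$, we get $\tau\sum_{l\le i}lm_l\le\sum_{l\le i}lc_l$ from maximality. Multiply by $\frac1i-\frac1{i+1}$ and sum over $i\ge1$.

We now count the possible pairs $(F,\pi)$. Given $\sigma$, the other parameters take $e^{O(\sigma)}$ values. By listing the paths and cycles one after another, we see that there are at most
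\[
\frac{(4n)^{s+a}}{(a+c)!}\le e^{O(s)}n^{s+a}s^{-a-c}
\]
choices of $S$ and $\pi|_S$. The antipodal orbits can be chosen in at most $2^c$ ways. From every other orbit choose one edge, the first one if the orbit is open. This can be done in at most $\binom{s^2}{\mu_1}\binom{sn}{\mu_0}\le e^{2s}s^{\mu_1}n^{\mu_0}$ ways. Finally, there are at most $2^\sigma$ choices for the numbers of edges of $F$ in these orbits.

All edges of $H$ are present with probability $p^{h_1+h_0}$, and $h_1+h_0\ge\sigma/2$. So the probability of a counterexample with these parameters is at most
\[
e^{O(\sigma)}\theta^{\sigma/4}\,n^{E}s^{\mu_1-a-c},\qquad\text{where }E=s+a+\mu_0-\tfrac{1+\tau}2(h_1+h_0).
\]
By~\eqref{eq:basic},
\[
E\le s+a-\tfrac\tau2(2h_1+h_0)-\tfrac{1-\tau}2h_1\le a-\tau(o_1+o_0/2)-(1-\tau)\mu_1.
\]
By~\eqref{eq:maximal}, both $E\le0$ and $E+\mu_1-a-c\le0$. Since $1\le s\le n$, it follows that $n^Es^{\mu_1-a-c}\le1$. The claim thus fails with probability at most $\sum_{\sigma\ge2}e^{O(\sigma)}\theta^{\sigma/4}=o(1)$.
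\end{proof}

Next we show that the constant $4$ is attained.

\begin{proposition}\label{prop:lower}
If $1+\epsilon\le np\le n^{o(1)}$, then whp $\Lambda(R)\ge\frac{4-o(1)}{\log n}$.
\end{proposition}
\begin{proof}
Fix $0<\eta<\frac1{10}$ and a large even integer $q$. Reserve a set $V_1$ of $\lceil n^{1-\eta}\rceil$ vertices. Let $R_0$ be the $2$-core of $G-V_1$, with $n_0$ vertices, degrees $d_0(v)$ and degree sum $M_0$. By (F2), (F4) and standard concentration, whp $R_0$ has $\Omega(n)$ junctions, its maximum degree $\Delta$ is $n^{o(1)}$, $M_0=\Theta(n^2p)$, and $\sum_vd_0(v)^2=O(n^3p^2)$. Condition on such a degree sequence.

\medskip\noindent{\em Random paths.}
Let $\bar w=\sum_v\frac{d_0(v)}{M_0}\log(d_0(v)-1)$, so that $n^{-o(1)}\le\bar w\le\log\Delta$. Put $L=\lceil(\frac12+2\eta)\log n/\bar w\rceil=n^{o(1)}$. Pick a vertex of $R_0$ with probability proportional to its degree, and run from it two independent non-backtracking random walks of length $L$ in $R_0$. Call a walk {\em typical} if it is a path and its weight in $R_0$ lies between $(\frac12+\frac32\eta)\log n$ and $(\frac12+3\eta)\log n$.

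Expose $R_0$ along the walks. By~\eqref{eq:switch} with $J=V(R_0)$, each new edge leads to a port whose distribution is within $n^{-1+o(1)}$ of uniform in total variation. So the union of the walks is a tree with probability $1-n^{-1+o(1)}$. Also, up to an error of $o(1)$ in total variation, the weight of the first walk is a sum of $L-1$ independent variables in $[0,\log\Delta]$ with mean $\bar w$. By Chebyshev's inequality, this walk is typical with probability $1-o(1)$. By Markov's inequality, whp $R_0$ is such that, given $R_0$, these two events have probabilities at least $1-n^{-0.9}$ and $1-o(1)$. Fix $G-V_1$ with such a core.

Let $\mu(u,v)$ be the probability that the first walk is typical and leads from $u$ to $v$. Two walks with the same ends whose union is a tree coincide. Therefore
\[
\sum_{u,v}\mu(u,v)^2\le\frac\Delta{M_0}\big(n^{-0.9}+n^{-\frac12-\frac32\eta}\big)\le n^{-\frac32-\frac32\eta+o(1)}.
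\]
So with probability $1-o(1)$ the ends of the first walk satisfy $\mu(u,v)\le n^{-\frac32-\eta}$. The uniform distribution on directed edges is stationary for this walk. Hence it visits any given vertex with probability at most $n^{-1+o(1)}$. For the same reason, there is a constant $C=C(\epsilon)$ such that both its ends have degree at most $Cnp$ with probability at least $\frac34$.

\medskip\noindent{\em Hubs.}
We generate the edges that leave $V_1$ as follows. Each $z\in V_1$ draws a Poisson number of independent uniform vertices outside $V_1$, with mean $-(n-|V_1|)\log(1-p)$, and is joined to the vertices drawn. First expose only the numbers of draws and which of them fall in $R_0$. Whp $\Omega(n^{1-\eta})$ vertices of $V_1$ have at least $q$ draws in $R_0$. Arrange all but at most one of these vertices in pairs $z,z'$, and call them {\em hubs}.

List the first $q$ draws in $R_0$ of all hubs as $v_1,\ldots,v_k$ and $v'_1,\ldots,v'_k$, so that if $v_i$ is drawn by $z$, then $v'_i$ is drawn by $z'$. Here $k=\Theta(n^{1-\eta})$ is even, and the listed vertices are independent and uniform in $R_0$. Expose all other draws; whp there are at most $n^{1-\eta+o(1)}$. Call $v\in V(R_0)$ {\em spoiled} if one of them falls on $v$ or in a tree of $G-V_1$ that hangs from $v$. If $v$ is not spoiled, then $d(v)-d_0(v)$ is at most the number of times that $v$ is listed.

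Let $P$ be the first walk, conditioned on being typical, on avoiding the spoiled vertices, and on the two properties of its ends found above. The conditioning event has probability at least $\frac12$. Put
\[
f(u,v)=n_0^2\Pr(P\text{ leads from }u\text{ to }v).
\]
Then $f$ has average $1$ and $f\le2n^{\frac12-\eta}$. Its average over any row or column is at most a constant $C'=C'(\epsilon)$. Two independent copies of $P$ intersect with probability at most $n^{-1+o(1)}$.

\medskip\noindent{\em Links.}
A {\em link} consists of indices $i\le k/2<j$ and two possible values of $P$, one from $v_i$ to $v_j$ and one from $v'_i$ to $v'_j$. Let $r$ be the largest size of a set of links in which all indices are distinct and all paths are disjoint. Let $\theta=1/(4C')^2$. We claim that whp $r\ge\theta k/10$.

Given the listed vertices, select each pair $i\le k/2<j$ independently with probability
\[
\frac\theta kf(v_i,v_j)f(v'_i,v'_j)=O(n^{-\eta}).
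\]
For a selected pair, sample the two paths independently from the distribution of $P$ conditioned on the required ends. Now average over the listed vertices as well. Each pair is selected with probability $\theta/k$, and given this, its paths are two independent copies of $P$. Disjoint pairs of indices behave independently. Two pairs with a common index are both selected with probability at most $(C'\theta/k)^2$.

We therefore expect $\theta k/4$ links, at most $k^3(C'\theta/k)^2=\theta k/16$ pairs of links with a common index, and $k^2n^{-1+o(1)}=o(k)$ other intersections of paths. Deleting one link for each conflict shows that $\mathbb Er\ge\theta k/8$. Changing one listed vertex changes $r$ by at most $1$, so the claim follows from the bounded differences inequality.

\medskip\noindent{\em The involution.}
Whp the first two listed draws of every hub are distinct, so all $2k/q$ hubs belong to $R$. Let $\pi$ swap the two hubs of each pair, and swap the two paths of each of the $r$ links, vertex by vertex. It preserves the edges of these paths and the $4r$ edges that join their ends to hubs. Hence
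\[
\sum_{v\in S_\pi}(\kappa_\pi(v)-2)\ge4r-\frac{4k}q\ge4r\Big(1-\frac{10}{\theta q}\Big).
\]
The inner vertices of the paths have total weight at most $r(1+6\eta)\log n$ in $R_0$, and at most $2k$ more in $R$. By (F4), the hubs and the ends of the paths contribute $o(k\log n)$. So $w(S_\pi)\le r(1+6\eta+o(1))\log n$. Since $\theta$ depends only on $\epsilon$, the proposition follows by taking $\eta$ small and $q$ large.
\end{proof}

The three propositions combine to give the main theorem.

\mainTheorem*
\begin{proof}
A permutation $\pi$ of $V(R)$, together with the spanning subgraph $F$ of the edges that it maps to edges, is a partial symmetry with $d_F=\kappa_\pi$ and $U=S=S_\pi$. Passing to a subsequence, we may assume that $\log(np)/\log n$ tends to a limit $\gamma\in[0,\frac12)$.

Suppose that $\gamma=0$. Condition on the vertex set and degrees of $R$, and use (F1). In case (i), (F2) and (F4) give $M=n^{1+o(1)}$ and $\Delta=M^{o(1)}$. As $\log\frac1{np^2}\sim\log n$, the claim follows from Propositions~\ref{prop:kernel} and~\ref{prop:lower}. In case (ii), (F3) gives $M=\Omega(\delta^3n)$. If $\delta\le n^{-0.26}$, then $\Delta=3$. Otherwise $\delta^3n\ge n^{0.2}$ and $\Delta=O(\log n)$. So $\Delta=(\delta^3n)^{o(1)}$, and Proposition~\ref{prop:kernel} applies.

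Suppose now that $\gamma>0$. Whp all degrees are $(1+o(1))np$, so $R=G$ and every vertex has weight $(\gamma+o(1))\log n$. Proposition~\ref{prop:orbits} applies with every $k>\frac2{1-2\gamma}$. Thus the average of $\kappa_\pi$ over $S_\pi$ is at most $\frac2{1-2\gamma}+o(1)$ for every $\pi\ne\mathrm{id}$.

For the converse we use the theorem of Ding, Du and Gong~\cite{DDG}: for fixed $\alpha\in(\frac12,1)$, whp some bijection between two independent $G(N,N^{-\alpha})$ graphs maps $(1+o(1))\frac N{2\alpha-1}$ edges to edges. By monotonicity we may apply it to two disjoint sets of $\lfloor n/2\rfloor$ vertices of $G$, with any $\alpha\in(1-\gamma,1)$. The bijection and its inverse form an involution. Letting $\alpha$ tend to $1-\gamma$, we see that the average of $\kappa_\pi$ can reach $\frac2{1-2\gamma}-o(1)$. Hence
\[
\Lambda(R)=\frac{\frac2{1-2\gamma}-2+o(1)}{\gamma\log n}=\frac{4+o(1)}{(1-2\gamma)\log n}=\frac{4+o(1)}{\log\frac1{np^2}}.\qedhere
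\]
\end{proof}

\section{Connections with Resilience and with Subgraphs}

The following lemma is the step from $\Lambda(R)<1$ to the rigidity of $R$.

\begin{lemma}\label{lem:three}
If $p=\omega(\frac1n)$, then whp the identity is the only automorphism of $R$ that fixes all junctions.
\end{lemma}
\begin{proof}
It suffices to show that every cycle contains at least three junctions. Then every other vertex of $R$ lies on a path of degree-$2$ vertices between two distinct junctions, and this path is determined by its ends.

By Chernoff's bound, whp every set of at least $n/4$ vertices spans more than $2n$ edges. Assume this, and let $C$ be a cycle of length $l$ with at most two junctions. It has at most one chord, so $l<n/4$. The vertices of $G-V(C)$ outside its $2$-core span a forest, so that core has at least $n/2$ vertices. A vertex of $C$ with a neighbor in that core is a junction, so at least $l-2$ vertices of $C$ have no such neighbor. The expected number of cycles with the last two properties is at most $\sum_{l\ge3}(np)^ll^2e^{-(l-2)np/2}=o(1)$.
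\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:resilience}]
Pass to a subsequence on which one part of Theorem~\ref{thm:main} applies and the limit $\gamma<\frac16$ from its proof exists. Let $\Delta$ be the maximum degree of $R$. Whp $\Lambda(R)\log\Delta\le\frac{4\gamma}{1-2\gamma}+o(1)<1$.

Let $E=E(R)$, $X=E\triangle E(R')$ and $\pi\in\mathrm{aut}(R')$. Then $E\triangle\pi^{-1}(E)=X\triangle\pi^{-1}(X)$. Count every pair $e$ with multiplicity $|e\cap S_\pi|$, which is invariant under $\pi$. The left side has size $2\sum_{v\in S_\pi}(d(v)-\kappa_\pi(v))$, and the right side has size at most $2\sum_{v\in S_\pi}d_X(v)$. If $\pi$ moves $t\ge1$ junctions, it follows that
\[
\sum_{v\in S_\pi}(\kappa_\pi(v)-2)\ge\sum_{v\in S_\pi}(d(v)-2-d_X(v))\ge t\ge\frac{w(S_\pi)}{\log\Delta},
\]
a contradiction. So $\pi$ fixes all junctions. Every pair in $X$ joins two junctions, and hence $\pi\in\mathrm{aut}(R)$. The last claim now follows from Lemma~\ref{lem:three}.
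\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
An isomorphism between two subgraphs of minimum degree at least $k$ is a partial symmetry with $\sum_{v\in S}d_F(v)\ge k|S|$. For $p=o(n^{-\frac12-\frac1k})$, Proposition~\ref{prop:orbits} shows that whp no such isomorphism moves a vertex.

The graph $K_{2,k}$ is balanced, so the threshold for its appearance is $n^{-(k+2)/(2k)}=n^{-\frac12-\frac1k}$. Above it, whp $G$ has minimum degree at least $k+2$ and has two vertices $u,v$ with $k$ common neighbors. Delete all edges at $u$ and $v$ except those to these $k$ neighbors. The resulting graph has minimum degree $k$, and the transposition of $u$ and $v$ is an automorphism of it.
\end{proof}

\section{Connections with the Reconstruction Problem}

The main case of Theorem~\ref{thm:cards} is $0.9\log n\le np\le3\log n$, which we consider first. As in~\cite{Bol,LM}, we study isomorphisms between subgraphs that miss a few vertices. Call a vertex {\em low} if its degree in $G$ is at most $5$, and {\em high} otherwise. The expected number of pairs of low vertices within distance $2$ is at most $n^2(p+np^2)n^{-1.8+o(1)}=o(1)$. We assume that there is no such pair, and that the conclusion of Proposition~\ref{prop:orbits} holds with $k=3$. In particular, $G$ contains no $K_{2,3}$.

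\begin{lemma}\label{lem:pairs}
Suppose in addition that $G$ has at most one isolated vertex. Let $\phi:G-A\to G-B$ be an isomorphism, where $|A|=|B|=2$. Then $\phi$ fixes every non-isolated vertex of $G-A$. Moreover, either $A=B$, or $\{A,B\}=\{\{v,l\},\{v,z\}\}$, where $v$ is high, $l$ is a leaf attached to $v$, and $z$ is isolated in $G$.
\end{lemma}
\begin{proof}
Every vertex has at most one low neighbor, so the high vertices outside $A$ induce a graph of minimum degree at least $6-2-1=3$. By Proposition~\ref{prop:orbits}, $\phi$ fixes them all. The same holds for $\phi^{-1}$. Hence $A$ and $B$ contain the same high vertices, and $\phi$ maps low vertices to low vertices. A low vertex that is not isolated in $G-A$ is the only low neighbor of a fixed high vertex, so it is fixed too.

Suppose that $A\ne B$. Then $A\cup B$ contains at most one high vertex. A vertex of $B\setminus A$ is low and is not fixed by $\phi$, so all its neighbors are high vertices of $A$. The symmetric statement holds for $A\setminus B$. Thus each vertex of $A\triangle B$ is isolated in $G$ or is a leaf attached to the high vertex of $A\cap B$. There is at most one vertex of each kind.
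\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cards}]
Let $G$ be as in Lemma~\ref{lem:pairs}, and let $u_1,u_2,u_3$ be distinct vertices. Let $G'$ be a graph with distinct vertices $a_1,a_2,a_3$ and isomorphisms $f_i:G'-a_i\to G-u_i$. We show that $G'\cong G$.

Choose the $f_i$ so that $f_i(a_j)=u_j$ holds for as many ordered pairs $i\ne j$ as possible. We claim that it holds for all of them. Apply Lemma~\ref{lem:pairs} to $f_jf_i^{-1}$, with $A=\{u_i,f_i(a_j)\}$ and $B=\{u_j,f_j(a_i)\}$. If $A=B$, then $f_i(a_j)=u_j$ and $f_j(a_i)=u_i$. Otherwise let $v,l,z$ be as in the lemma.

If $v\notin\{u_i,u_j\}$, then $f_i(a_j)=f_j(a_i)=v$. The vertex $v$ has at least five high neighbors, and $f_jf_i^{-1}$ fixes them. Their preimages are common neighbors of $a_i$ and $a_j$, so the third card contains $K_{2,3}$, which is impossible. Hence we may assume that $u_i=v$, and then $\{u_j,f_i(a_j)\}=\{l,z\}$. Compose $f_i$ with the transposition of $l$ and $z$, which is an automorphism of $G-v$. This achieves $f_i(a_j)=u_j$. It spoils no equality $f_i(a_{j'})=u_{j'}$, since such a vertex $u_{j'}$ differs from both $u_j$ and $f_i(a_j)$. This contradicts our choice and proves the claim.

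Let $I$ and $I'$ be the sets of isolated vertices of $G-\{u_1,u_2,u_3\}$ and $G'-\{a_1,a_2,a_3\}$. By Lemma~\ref{lem:pairs}, the maps $f_i$ agree outside $I'$ wherever they are defined. Every pair of vertices avoids some $a_i$, so they combine to an isomorphism $G'-I'\to G-I$.

For $T\subseteq\{1,2,3\}$, let $g_T$ count the vertices of $I$ with neighborhood $\{u_i:i\in T\}$, and define $g'_T$ likewise in $G'$. For $i\notin T$ the map $f_i$ shows that $g_T+g_{T\cup\{i\}}=g'_T+g'_{T\cup\{i\}}$. Hence $g_T-g'_T=(-1)^{|T|}c$ for some integer $c$. If $c>0$, then $g_{\{1,2\}},g_{\{1,3\}}\ge1$. If $c<0$, then $g_{\{1\}},g_{\{1,2,3\}}\ge1$. In either case $u_1$ has two low neighbors, which we have excluded. So $c=0$, and the isomorphism extends to $G'\cong G$.

Conversely, suppose that $G$ has two isolated vertices $z,z'$ and a leaf $l$ with neighbor $v$. Adding the edge $zv$ gives a graph $G'\not\cong G$ with
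\[
G'-v=G-v,\qquad G'-z=G-z,\qquad G'-l\cong G-z'.
\]
So these three cards do not determine $G$. By standard moment estimates, whp $G$ has a leaf when $\omega(\frac1n)\le np\le\log n+\frac12\log\log n$, has no isolated vertex for larger $p$, and has at least two when $np\le0.9\log n$. This proves the second assertion of the theorem.

For the first assertion, note that two cards $G-u$ and $G-v$ never suffice, since they do not show whether $uv$ is an edge. If $p\ge\frac{3\log n}n$, three suffice by~\cite{Bol}. For smaller $p$, we have just shown that whp three suffice if $G$ has at most one isolated vertex. Otherwise $G$, which whp has an edge, is disconnected and has two non-isomorphic components. Every such graph has reconstruction number three by a theorem of Myrvold~\cite{Myr}, whose proof was corrected by Molina~\cite{Mol}.
\end{proof}

\section{Discussion and Open Problems}

In the barely supercritical range, Theorem~\ref{thm:main} gives only an upper bound. Its proof does not use the randomness of the lengths of the paths of degree-$2$ vertices. These lengths should be a further obstacle to symmetry when $\delta$ is a negative power of $n$, and we do not know the asymptotics of $\Lambda(R)$ there. The behavior of $\Lambda(R)$ for $p=n^{-\frac12+o(1)}$ is also left open.

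It would be interesting to find the limiting probability of the property in Theorem~\ref{thm:hereditary} when $p=cn^{-\frac12-\frac1k}$. At this density the count in Proposition~\ref{prop:orbits} has two critical terms, one from copies of $K_{2,k}$ and one from symmetric subgraphs of linear size.

Finally, our proofs are not algorithmic. Canonical labelings of $G(n,p)$ can whp be computed in polynomial time for every $p$~\cite{LM,VZ,AKM}. Can one efficiently match most junctions of $R$ to their counterparts in a relabeled copy in which an adversary has changed a small constant fraction of the edges?

\end{document}
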